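\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\H{\mathcal{H}}
\def\ov{\overline}
\def\out{{\mathrm{out}}}
\def\loc{{\mathrm{loc}}}
\def\la{\langle}
\def\ra{\rangle}

\title{Null mean curvature flow and MOTS: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourni and Moore that the elliptic regularizations of null mean curvature flow have solutions blowing up on the outermost MOTS, and that these subconverge to a weak flow which tends to a generalized MOTS. The solutions come from a Dirichlet problem with explicit barriers, and the limit is identified from one horizontal slab of each graph. Mean convexity is not needed, and the MOTS equation is obtained classically at every point of the reduced boundary. An example shows that its weak form need not extend across the rest of the topological boundary.
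\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $(M^{n+1},g,K)$ be an initial data set, that is, a smooth Riemannian manifold with a smooth symmetric $2$-tensor $K$. For a hypersurface $\Sigma$ with outer unit normal $\nu$, put $H=\dvg_\Sigma\nu$ and $P=P(\nu)=\tr K-K(\nu,\nu)$. One calls $\Sigma$ a \emph{marginally outer trapped hypersurface} (MOTS) if $H+P=0$, and \emph{outer untrapped} if $H+P>0$. The MOTS are the stationary points of \emph{null mean curvature flow},
\[\tag{$*$}
\frac{\partial F}{\partial t}=-(H+P)\nu .
\]

The use of $(*)$ for locating MOTS was proposed by Tod \cite{Tod}. When $K=0$, the long-time behavior of mean convex solutions is described by White \cite{W00}. For general $K$, the existence theory of MOTS rests on the blow-up analysis of Jang's equation by Schoen and Yau \cite{SY81}. Along this route Andersson and Metzger \cite{AM09} and Eichmair \cite{E09,E10} constructed the \emph{outermost MOTS} $\Sigma_\out=\partial\Omega_\out$; see also \cite{AEM11}. It is a smooth closed embedded MOTS, and $\Omega_\out$ is the union of the smooth precompact open sets whose boundaries satisfy $H+P\le0$.

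Bourni and Moore \cite{BM} connected the two subjects. The arrival time $u$ of an inward moving solution of $(*)$ satisfies
\[\tag{$**$}
\dvg\left(\frac{\nabla u}{|\nabla u|}\right)-\left(g^{ij}-\frac{\nabla^iu\nabla^ju}{|\nabla u|^2}\right)K_{ij}=-\frac1{|\nabla u|}.
\]
Elliptic regularization \cite{ES91,I94} replaces $|\nabla u|$ by $\sqrt{\e^2+|\nabla u|^2}$ throughout. A function $u_\e$ solves the resulting equation $(*_\e)$ exactly when $f=\hat u_\e:=u_\e/\e$ solves the equation of Jang type
\[\tag{$*_{\hat\e}$}
\dvg\left(\frac{\nabla f}{v}\right)-\left(g^{ij}-\frac{\nabla^if\nabla^jf}{v^2}\right)K_{ij}=-\frac1{\e v},\qquad v=\sqrt{1+|\nabla f|^2}.
\]
Our purpose is to give a short proof of their main result \cite[Theorem 1]{BM}, in the following form.

\begin{Theorem}\label{main}
Let $2\le n\le6$, and let $(M^{n+1},g,K)$ be an initial data set with outermost MOTS $\Sigma_\out=\partial\Omega_\out$, possibly empty. Let $\Omega\supset\Omega_\out$ be a smooth precompact domain with outer untrapped boundary. Put $\Omega_0=\Omega\setminus\ov\Omega_\out$, and let $\lambda$ be the largest absolute value of an eigenvalue of $K$ on $\ov\Omega$.
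\begin{enumerate}[(i)]
\item For every $0<\e\le\min\{\frac1{(n+1)\lambda},\frac12\}$, equation $(*_{\hat\e})$ has a solution $\hat u_\e\in C^\infty(\Omega_0\cup\partial\Omega)$ with $\hat u_\e=0$ on $\partial\Omega$ and $\hat u_\e(x)\to\infty$ as $x\to\Sigma_\out$.
\item There are $\e_k\downarrow0$ and an open set $\Omega_1\subset\Omega_0$ with $\partial\Omega\subset\partial\Omega_1$ such that $u_{\e_k}=\e_k\hat u_{\e_k}$ converges locally uniformly on $\Omega_1\cup\partial\Omega$ to a locally Lipschitz function $u$, which tends to infinity at $\partial\Omega_1\setminus\partial\Omega$. The set $Z=\Omega\setminus\Omega_1$ has finite perimeter, and its reduced boundary $\partial^*Z$ is a generalized MOTS. In fact, $\partial^*Z$ is a smooth embedded hypersurface, not necessarily closed, on which $H+P=0$.
\end{enumerate}
\end{Theorem}

\begin{Definition}\label{gen}
Let $E\subset M$ have finite perimeter and measure theoretic outer normal $\nu$. Then $\partial^*E$ is a \emph{generalized MOTS} if it has generalized mean curvature \cite[16.5]{Si83} given by $H=-P(\nu)$ in an open set $U\supset\partial^*E$. This means that
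\begin{equation}\label{weak}
\int_{\partial^*E}\big(\dvg_{\partial^*E}X+P(\nu)\la X,\nu\ra\big)\,d\H^n=0
\end{equation}
for all $C^1$ vector fields $X$ with compact support in $U$.
\end{Definition}

\begin{Remark}[on Definition \ref{gen}]\label{reading}
The set $U$ is not specified in \cite[Definition 4]{BM}. The proof there, at the end of Section 8, derives the equation in a ball around almost every point of $\partial^*Z$. We derive it around every point. One could also read the definition with $U=M$, as is suggested by \cite[Remark 5]{BM}, where $\H^n(\partial E\setminus\partial^*E)=0$ is deduced from it. We do obtain $U=M$ whenever $\H^n(\partial Z\setminus\partial^*Z)=0$ (Theorem \ref{blowupset}). In general, however, statement (ii) is false with $U=M$, however the solutions and the set $\Omega_1$ are chosen. This is shown in Section \ref{example}, which plays no part in the proof of Theorem \ref{main}.
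\end{Remark}

\begin{Remark}
In \cite{BM} the boundary $\partial\Omega$ is also assumed to be mean convex, and the blow-up on $\Sigma_\out$ is derived (in Section 6) for $\e$ below a further threshold. Neither restriction appears here. The words ``outer trapped'' in Theorem 1 of \cite{BM} and the formula for $P$ in its Definition 4 are misprints, which we have corrected according to the body of that paper.
\end{Remark}

\noindent{\bf Remarks on the proof.}
We know of no proof other than the one in \cite{BM}; the flow studied later by Roesch and Scheuer \cite{RS} is a different one, inside a null hypersurface. Two changes account for the simplification.

For (i), we prescribe the value $m$ on $\Sigma_\out$ and let $m\to\infty$, after altering the equation near height $m$ so that the constant $m$ solves it. Both boundary barriers are then logarithms of distance functions. This removes the capillarity term, the stability of $\Sigma_\out$, the deformation of $K$, the Harnack argument and the barriers built from the smooth flow in \cite[Sections 4--7]{BM}.

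For (ii), we never study the flow at finite times. By the pigeonhole principle, the graph of $\hat u_{\e_k}$ crosses a high slab of unit thickness in which $\int|H+P|$ is small. We pass to the limit once, along these slabs. This replaces \cite[Section 8]{BM}, with its convergence of gradients, non-fattening, convergence of measures at almost every time, and second limit $t\to\infty$. The same argument, with $\e$ fixed, gives the MOTS equation needed in (i).

Several ingredients are borrowed. Approximating infinite boundary values by finite ones goes back to Jenkins and Serrin \cite{JS66}; see \cite{SS14} for mean curvature flow. Logarithmic barriers for Jang's equation near a MOTS occur in \cite{M10}. The gradient estimate follows Korevaar's method \cite{K86}, with the weight used in \cite{S08,BM}. Almost minimizing boundaries were brought into the subject by Eichmair \cite{E09}. Controlling multiplicity by a one-sided area comparison is an idea of \cite{W00}, used also in \cite{MS08,S08,BM}. No result of \cite{BM} is assumed. Besides elliptic theory and basic facts on sets of finite perimeter, we use only the classical results (A) and (B) stated in Sections \ref{blowupsection} and \ref{outermostsection}, both of which are also used in \cite{BM}.

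\section{Elliptic regularization and a Dirichlet problem}\label{estimates}

The hypersurfaces $\Sigma_\out$ and $\partial\Omega$ are disjoint, since at a point of contact $H+P$ would be at least as large for the former as for the latter. In Sections \ref{estimates}, \ref{existence} and \ref{outermostsection} we fix $\e$ as in Theorem \ref{main}(i). Constants $c,C$ do not depend on $\e$ or on the parameter $m$ below.

Pull $K$ back to $(M\times\R,\,g+dz^2)$ and write $\tau=\partial_z$. Graphs are oriented by the upward normal $\nu=(\tau-\nabla f)/v$, which we extend to be independent of $z$, so that $H=\dvg\nu$. On a graph, $|P|\le(n+1)\lambda$. Define
\[
Qf:=v\,(H+P)=-\left(g^{ij}-\frac{\nabla^if\nabla^jf}{v^2}\right)(\nabla_i\nabla_jf-vK_{ij}).
\]
Then $(*_{\hat\e})$ reads $Qf=1/\e$, while constant functions satisfy $Qf=\tr K$.

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. For $m\ge0$ put
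\[
\beta(x,z)=\tr K(x)+\zeta(m-z)\big(\e^{-1}-\tr K(x)\big).
\]
Since $|\tr K|\le(n+1)\lambda\le1/\e$, we have
\begin{equation}\label{beta}
\tr K\le\beta\le1/\e,\qquad\partial_z\beta\le0,\qquad|\nabla^M\beta|\le|\nabla\tr K|.
\end{equation}
Also $\beta=1/\e$ for $z\le m-1$ and $\beta=\tr K$ for $z=m$. We shall solve
\[\tag{$*_{\hat\e,m}$}
Qf=\beta(x,f)\ \text{ in }\Omega_0,\qquad f=0\ \text{ on }\partial\Omega,\qquad f=m\ \text{ on }\Sigma_\out .
\]
As $\partial_z\beta\le0$, the comparison principle \cite[Theorem 10.1]{GT01} applies to this equation.

All our barriers come from one formula. Let $s$ be a smooth function with $\nabla s\ne0$, and let $\theta_s$ be the value of $H+P$ on its level sets for the normal $e=\nabla s/|\nabla s|$. If $f=\psi(s)$ and $p=-\psi'\ge0$, then $\nabla^2f=-p\nabla^2s-p'\,ds\otimes ds$. The coefficient matrix of $Q$ is the identity on $e^\perp$ and $v^{-2}$ in the direction $e$. Hence
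\begin{equation}\label{formula}
Qf=p|\nabla s|\,\theta_s+\frac{p'|\nabla s|^2}{1+p^2|\nabla s|^2}+R,\qquad|R|\le(n+1)\lambda+\frac{|\nabla^2s|}{|\nabla s|},
\end{equation}
where $R=(v-p|\nabla s|)P(e)+v^{-1}K(e,e)+pv^{-2}\nabla^2s(e,e)$.

\begin{Lemma}[Supremum and boundary gradient estimates]\label{boundary}
There are $\rho,r>0$, independent of $\e$ and $m$, such that every solution $f\in C^2(\ov\Omega_0)$ of $(*_{\hat\e,m})$ satisfies
\[
0\le f\le m,\qquad\e|\nabla f|\le1/\rho\ \text{ on }\partial\Omega,\qquad|\nabla f|\le2e^{m/(2r)}\ \text{ on }\Sigma_\out .
\]
\end{Lemma}

\begin{proof}
The constant $0$ is a subsolution of the equation and the constant $m$ is a solution, so $0\le f\le m$.

Let $s$ be the signed distance to $\partial\Omega$, negative in $\Omega$. On $\{-\rho<s\le0\}$ put $f^+=\e^{-1}\log\frac{\rho}{\rho+s}$. Here $p\ge1/(\e\rho)$ and $p'=-\e p^2$. Since $\theta_s\ge\theta_0>0$ near $\partial\Omega$, formula \eqref{formula} gives
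\[
\e\,Qf^+\ge\theta_0/\rho-C\ge1\ge\e\beta
\]
for small $\rho$. The function $f^+$ vanishes on $\partial\Omega$ and tends to infinity as $s\to-\rho$. Thus $0\le f\le f^+$, which gives the estimate on $\partial\Omega$.

Now let $s$ be the distance to $\Sigma_\out$ in $\ov\Omega_0$. Since $\Sigma_\out$ is a MOTS, $\theta_s\le Cs$ for small $s$. On $\{0\le s\le r\}$ put
\[
f^-=m-2r\log(1+s/\delta),\qquad\delta=re^{-m/(2r)}.
\]
Here $p=2r/(s+\delta)\ge1$ and $p'=-p^2/(2r)$, so that for small $r$
\[
Qf^-\le2Cr-\frac1{4r}+C\le\tr K\le\beta .
\]
Moreover $f^-=m$ at $s=0$ and $f^-\le0$ at $s=r$. Thus $f^-\le f\le m$, which gives the estimate on $\Sigma_\out$.
\end{proof}

\begin{Lemma}[Gradient estimate]\label{gradient}
There is a constant $c\ge1+(n+1)\lambda$ with the following property. Let $f$ be a smooth solution of $(*_{\hat\e,m})$, and let $\alpha>0$ and $b\ge0$. At a positive interior maximum of $(e^{-\alpha f}-b)v$ we have
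\begin{equation}\label{maxpoint}
\alpha\left(\beta-\frac cv\right)+\alpha^2\left(1-\frac1{v^2}\right)\le c .
\end{equation}
\end{Lemma}

\begin{proof}
In this proof $\nabla$ and $\Delta$ refer to $\graph f$, whose second fundamental form is $A$, and $\ov\nabla$ refers to $M\times\R$. Put $h=\la\nu,\tau\ra=1/v$ and $T=\nabla z=\tau-h\nu$. Since $\tau$ is parallel, we have $|T|^2=1-h^2$, $\nabla h=\ov\nabla_T\nu$, $\Delta z=-Hh$, and the Jacobi equation
\[
\Delta h=T(H)-\big(|A|^2+\Ric(\nu,\nu)\big)h .
\]
Our equation says that $H=\beta h-P$. By \eqref{beta}, $T(\beta)\le C$. From $\ov\nabla_TK=-h\ov\nabla_\nu K$ we get $|T(P)+2K(\nu,\nabla h)|\le Ch$. Therefore the operator
\[
L\phi=\Delta\phi-\beta\la T,\nabla\phi\ra-2K(\nu,\nabla\phi)
\]
satisfies, for a suitable $c$,
\[
Lh\le ch,\qquad Lz=-\beta+h\big(P+2K(\nu,\nu)\big)\le-\beta+ch .
\]
In the second formula we used $K(\nu,T)=-hK(\nu,\nu)$. Let $\sigma>0$ be the maximum value in the statement. At the maximum point, $e^{-\alpha z}-b-\sigma h$ attains its maximum $0$. Hence, at that point,
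\[
e^{-\alpha z}\big(\alpha(\beta-ch)+\alpha^2(1-h^2)\big)\le Le^{-\alpha z}\le\sigma Lh\le c\sigma h\le ce^{-\alpha z}.\qedhere
\]
\end{proof}

\section{Existence of solutions to $(*_{\hat\e})$}\label{existence}

We apply Lemma \ref{gradient} twice, first to solve the Dirichlet problem and then to let $m\to\infty$.

\begin{Lemma}[Existence for $(*_{\hat\e,m})$]
For every $m\ge0$, problem $(*_{\hat\e,m})$ has a solution $f_m\in C^\infty(\ov\Omega_0)$.
\end{Lemma}

\begin{proof}
Fix $\gamma\in(0,1)$ and consider the set of $m\in[0,\infty)$ for which a solution exists in $C^{2,\gamma}(\ov\Omega_0)$. Such solutions are smooth. The set contains $0$, with $f_0=0$. It is open by the implicit function theorem, because $\partial_z\beta\le0$ makes the linearized Dirichlet problem uniquely solvable.

To see that it is closed, take $b=0$ and $\alpha=6c$ in Lemma \ref{gradient}. Since $\beta\ge-c$, inequality \eqref{maxpoint} fails if $v^2\ge2$. Consequently
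\[
v\le e^{6cm}\max\Big\{\sqrt2,\ \max_{\partial\Omega_0}v\Big\}.
\]
Together with Lemma \ref{boundary}, this bounds solutions in $C^1(\ov\Omega_0)$, locally uniformly in $m$. The H\"older estimate for the gradient \cite[Chapter 13]{GT01} and the Schauder estimates then bound all higher derivatives, and closedness follows.
\end{proof}

\begin{Theorem}\label{solutions}
Along a sequence $m\to\infty$, the functions $f_m$ converge pointwise on $\ov\Omega_0$ to the restriction of a continuous function $\hat u_\e:\ov\Omega\to[0,\infty]$ such that
\begin{enumerate}[(i)]
\item $\hat u_\e=0$ on $\partial\Omega$ and $\hat u_\e=\infty$ on $\ov\Omega_\out$;
\item $\hat u_\e$ is smooth and solves $(*_{\hat\e})$ on $\{\hat u_\e<\infty\}$;
\item with $u_\e=\e\hat u_\e$, the function $e^{-4cu_\e}$ is Lipschitz on $\ov\Omega$, with a constant independent of $\e$.
\end{enumerate}
\end{Theorem}

\begin{proof}
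Let $m\ge1$, and take $\alpha=2c\e$ and $b=e^{-\alpha(m-1)}$ in Lemma \ref{gradient}. At a positive interior maximum we have $f_m<m-1$, so $\beta=1/\e$. Then \eqref{maxpoint} gives $2c(1-c\e/v)\le c$, that is, $v\le2c\e$. On $\partial\Omega$ we have $\e v\le1+1/\rho$, and on $\Sigma_\out$ we have $e^{-\alpha f_m}<b$. Hence
\begin{equation}\label{uniform}
(e^{-\alpha f_m}-b)_+\,\e v\le C\quad\text{on }\ov\Omega_0 .
\end{equation}
The functions $w_m=(e^{-\alpha f_m}-b)_+^2$, extended by zero to $\Omega_\out$, therefore satisfy $0\le w_m\le1$ and $|\nabla w_m|\le4cC$ on $\ov\Omega$. A sequence of them converges uniformly, and we write the limit as $e^{-2\alpha\hat u_\e}$. Since $b\to0$, this gives the pointwise convergence, (i) and (iii). On compact subsets of $\{\hat u_\e<\infty\}$, the $f_m$ are eventually uniformly bounded and solve $(*_{\hat\e})$, and their gradients are bounded by \eqref{uniform}. Local interior and boundary elliptic estimates now give (ii).
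\end{proof}

\section{Properties of the blow-up set}\label{blowupsection}

The next theorem serves both parts of Theorem \ref{main}. It uses the following results of Allard \cite{Al72}; see also \cite[\S\S17, 24, 42]{Si83}. They carry over to Riemannian manifolds by isometric embedding.

\begin{itemize}
\item[(A)] A sequence of integral varifolds with locally uniformly bounded mass and first variation subconverges to an integral varifold. Suppose that an integral varifold $V$ with weight $\mu$ satisfies $|\delta V(X)|\le c\int|X|\,d\mu$. Then at each point of $\spt\mu$ it has a tangent cone, which is a stationary integral cone of the same density. If this density is at most one, then near the point $V$ is an embedded $C^{1,\gamma}$ submanifold with multiplicity one.
\end{itemize}

\begin{Theorem}\label{blowupset}
Let $\e_k\in(0,\frac12]$ be any sequence. Let $u_k,u:\ov\Omega\to[0,\infty]$ be continuous and zero on $\partial\Omega$, with $e^{-u_k}\to e^{-u}$ uniformly. Assume that $\hat u_k=u_k/\e_k$ is a smooth solution of $(*_{\hat\e_k})$ where it is finite. Then $Z=\{u=\infty\}$ has finite perimeter, and $\partial^*Z$ is a smooth embedded hypersurface with $H+P=0$. In particular, it is a generalized MOTS. If $\H^n(\partial Z\setminus\partial^*Z)=0$, then \eqref{weak} holds for $Z$ with $U=M$.
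\end{Theorem}

\begin{proof}
The set $Z$ is compact in $\Omega$, and we may assume that it is not empty. Put $I=(0,1)$, $O=\Omega\times I$ and $E=Z\times I$.

\smallskip\noindent{\bf Step 1: choice of a slab.}
Since $\min_Zu_k\to\infty$, after discarding finitely many $k$ we can choose numbers $1\le t_k\to\infty$ with $u_k\ge3t_k$ on $Z$. The interval $[t_k/\e_k,3t_k/\e_k]$ contains at least $t_k/\e_k$ disjoint open unit intervals. One of them, $(a_k,a_k+1)$, therefore satisfies
\[
|\{a_k<\hat u_k<a_k+1\}|\le\e_k|\Omega|/t_k .
\]
Let $E_k=\{(x,z)\in O:z<\hat u_k(x)-a_k\}$. Its boundary in $O$ is a smooth properly embedded graph $N_k$, with upward normal $\nu_k$ and area measure $\mu_k$. On $N_k$ we have $H+P=1/(\e_kv)$, and the area element is $v\,dx$. Hence
\begin{equation}\label{small}
\int|H+P|\,d\mu_k\le|\Omega|/t_k\to0 .
\end{equation}
Moreover $E\subset E_k\subset\{u_k>t_k\}\times I$, and every neighborhood of $Z$ contains $\{u_k>t_k\}$ for large $k$. So $E_k\to E$ in $L^1(O)$, and the $N_k$ accumulate in $O$ only on $\partial Z\times I$.

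\smallskip\noindent{\bf Step 2: the limit varifold.}
The field $\nu_k$ is smooth near $O\setminus E_k$, and $\dvg\nu_k\ge-P\ge-c$. Let $\phi\ge0$ be Lipschitz with compact support in $O$. The divergence theorem gives
\begin{equation}\label{calibration}
\int\phi\,d\mu_k=-\int_{O\setminus E_k}\dvg(\phi\nu_k)\le\int_{O\setminus E}\big(|\nabla\phi|+c\phi\big).
\end{equation}
Thus the areas of the $N_k$ are locally uniformly bounded. By \eqref{small}, for every compactly supported $C^1$ field $X$ in $O$,
\begin{equation}\label{variation}
\left|\int\big(\dvg_{N_k}X+P(\nu_k)\la X,\nu_k\ra\big)\,d\mu_k\right|\le\frac{|\Omega|}{t_k}\sup|X| .
\end{equation}
By (A), a subsequence of the $N_k$ converges to an integral varifold $V$ in $O$. Its weight $\mu$ is supported in $\partial Z\times I$ and inherits the upper bound \eqref{calibration}, and \eqref{variation} gives $|\delta V(X)|\le c\int|X|\,d\mu$. By lower semicontinuity, $|D\chi_E|\le\mu$. Hence $Z$ has finite perimeter, and $O\cap\partial^*E=\partial^*Z\times I$ is contained in $\spt\mu$.

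\smallskip\noindent{\bf Step 3: $V$ has density at most one at each $y\in\partial^*Z\times I$.}
Blow up at $y$ in normal coordinates $\xi\in\R^{n+2}$, and let $\mu_0$ be the weight of a tangent cone of $V$. By De Giorgi's theorem, the rescalings of $E$ converge in $L^1_\loc$ to $\{\ell<0\}$, where $\ell(\xi)=\la\xi,e\ra$ and $e$ is the outer normal of $E$ at $y$. The term $c\phi$ in \eqref{calibration} scales away, leaving
\begin{equation}\label{cone}
\int\phi\,d\mu_0\le\int_{\{\ell>0\}}|\nabla\phi| .
\end{equation}
In particular $\ell\ge0$ on $\spt\mu_0$. The cone is stationary and $\xi$ is tangent to it, so testing with $\chi(|\xi|)e$ gives
\[
\int\chi'(|\xi|)\,\frac{\ell}{|\xi|}\,d\mu_0=0
\]
for every nonincreasing cutoff function $\chi$ that is constant near $0$. Hence $\ell=0$ on $\spt\mu_0$. Now replace $\phi$ by $(1-|\ell|/\sigma)_+\phi$ in \eqref{cone} and let $\sigma\downarrow0$. We obtain $\int\phi\,d\mu_0\le\int_{\{\ell=0\}}\phi\,d\H^{n+1}$, which proves the density bound.

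\smallskip\noindent{\bf Step 4: the equation.}
By (A), the point $y$ has a neighborhood $B$ in which $V$ is a multiplicity one $C^{1,\gamma}$ hypersurface $S$ dividing $B$ into two components. Since $|D\chi_E|\le\mu$, the function $\chi_E$ is almost everywhere constant on each of them. The two constants differ because $y\in\partial^*E$. Thus $\partial^*E\cap B=S$.

Extend the outer normal $\nu$ of $E$ from $S$ to a continuous unit field, shrinking $B$ if necessary. In $B$ we have $\mu_k\to\mu$ and $\nu_k\mu_k=-D\chi_{E_k}\to-D\chi_E=\nu\mu$. Therefore, for $\phi\in C_c(B)$,
\[
\int\phi\,|\nu_k-\nu|^2\,d\mu_k=2\int\phi\,\big(1-\la\nu_k,\nu\ra\big)\,d\mu_k\to0 .
\]
For $X$ supported in $B$ we may thus pass to the limit in \eqref{variation}, and we find that $S$ satisfies $H=-P(\nu)$ weakly. The right-hand side is H\"older continuous, so elliptic regularity shows that $S$ is $C^{2,\gamma}$, and then smooth. As $S$ is an open piece of $\partial^*Z\times I$ around an arbitrary point, $\partial^*Z$ is a smooth embedded hypersurface with $H+P=0$. It is relatively closed in some open set $U$, and there \eqref{weak} is the divergence theorem.

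Finally, suppose that $\H^n(\partial Z\setminus\partial^*Z)=0$. Then the rectifiable measure $\mu$ is concentrated on $\partial^*Z\times I$, and so is $\delta V$, because $|\delta V|\le c\mu$. We have just identified both measures on that set. Testing with $\chi(z)X(x)$, where $\chi\in C_c^\infty(I)$, gives \eqref{weak} for every $X$.
\end{proof}

\section{Blow-up on the outermost MOTS}\label{outermostsection}

For fixed $\e$ the graphs have bounded mean curvature, and this forces the reduced boundary of the blow-up set to be its whole boundary. Recall that $E$ is \emph{$\Lambda$-minimizing} in an open subset $O$ of a Riemannian $d$-manifold if
\[
\Per(E;W)\le\Per(F;W)+\Lambda|E\triangle F|\qquad\text{whenever }E\triangle F\Subset W\Subset O,
\]
for $W$ open and $E,F$ of locally finite perimeter. We use the standard compactness and regularity theorem for such sets; see \cite{DS93}, \cite[Appendix A]{E09}, and, for a Euclidean account, \cite[Chapters 21 and 28]{Mag12}.

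\begin{itemize}
\item[(B)] Let $E_j$ be $\Lambda$-minimizing in $O$ and let $E_j\to E$ in $L^1_\loc(O)$. Then $E$ is $\Lambda$-minimizing, and every limit in $O$ of points $y_j\in\partial^*E_j$ belongs to $\ov{\partial^*E}$. The set $O\cap\ov{\partial^*E}\setminus\partial^*E$ is empty if $d\le7$ and discrete if $d=8$.
\end{itemize}

\begin{Lemma}\label{reduced}
Let $\hat u_\e$ be as in Theorem \ref{solutions} and let $D=\{\hat u_\e=\infty\}$. Then $\partial D=\partial^*D$.
\end{Lemma}

\begin{proof}
Put $Y=\ov\Omega_\out\times\R$ and $G_m=Y\cup\{(x,z)\in\Omega_0\times\R:z<f_m(x)\}$. In $O_m=\Omega\times(-\infty,m)$ the boundary of $G_m$ is the graph of $f_m$. We claim that $G_m$ is $\Lambda$-minimizing in $O_m$, with $\Lambda$ independent of $m$.

The normal field of $\graph f_m$ has divergence $\beta/v-P$, of absolute value at most $2/\e$, in $\Omega_0\times\R$. Extend it smoothly over $Y$ with length at most one. Extend also the outer normal of $Y$ to a smooth $z$-independent field of length at most one, and let $\Lambda\ge2/\e$ bound the absolute value of its divergence. If $G_m\triangle F\Subset W\Subset O_m$, the divergence theorem for these two fields gives, respectively,
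\begin{align*}
\Per(G_m;W)&\le\Per(F\cup Y;W)+\Lambda|(G_m\triangle F)\setminus Y|,\\
\Per(Y;W)&\le\Per(F\cap Y;W)+\Lambda|(G_m\triangle F)\cap Y|.
\end{align*}
The claim follows on adding these, since
\[
\Per(F\cup Y;W)+\Per(F\cap Y;W)\le\Per(F;W)+\Per(Y;W).
\]

By (B), the limit $G=\{z<\hat u_\e(x)\}$ is $\Lambda$-minimizing in $\Omega\times\R$. Given $x\in\partial D$, choose $x_j\notin D$ with $x_j\to x$. Then $\hat u_\e(x_j)\to\infty$. The downward translates of $G$ by $\hat u_\e(x_j)$ converge in $L^1_\loc$ to $D\times\R$, and their reduced boundaries contain $(x_j,0)$. By (B) again, $D\times\R$ is $\Lambda$-minimizing and $x\in\ov{\partial^*D}$. If $x$ were not in $\partial^*D$, the exceptional set in (B) would contain the line $\{x\}\times\R$. This is impossible, since $d=n+2\le8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply Theorem \ref{blowupset} to the constant sequence $\e_k=\e$, $u_k=u_\e$. Together with Lemma \ref{reduced}, it shows that $D$ is the closure of a smooth precompact open set whose boundary is a MOTS. Since $D\supset\ov\Omega_\out$ and $\Sigma_\out$ is outermost, $D=\ov\Omega_\out$. The assertion now follows from Theorem \ref{solutions}.
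\end{proof}

\section{The limit as $\e\to0$}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Theorem \ref{solutions}(iii) and the Arzel\`a--Ascoli theorem, there are $\e_k\downarrow0$ such that $e^{-4cu_{\e_k}}$ converges uniformly on $\ov\Omega$ to a Lipschitz function. Write it as $e^{-4cu}$, where $u:\ov\Omega\to[0,\infty]$ is continuous, zero on $\partial\Omega$ and infinite on $\ov\Omega_\out$. Put $\Omega_1=\Omega\cap\{u<\infty\}$. This is an open subset of $\Omega_0$ containing a collar of $\partial\Omega$, and $u\to\infty$ at $\partial\Omega_1\setminus\partial\Omega$. Taking logarithms, we see that on $\Omega_1\cup\partial\Omega$ the function $u$ is locally Lipschitz and $u_{\e_k}\to u$ locally uniformly. The statements about $Z=\Omega\setminus\Omega_1=\{u=\infty\}$ are given by Theorem \ref{blowupset}.
\end{proof}

\subsection{Remarks on the notion of generalized MOTS}\label{example}

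We now show that one cannot always take $U=M$, as claimed in Remark \ref{reading}. Two sheets of the flow may have the same limit, which already happens for $K=0$ \cite{W00}. For general $K$ they may do so along only part of a hypersurface, much like the collapsed soap films of \cite{KMS22}. The reduced boundary then ends in a cusp.

Let $M=(\R^n/\mathbb Z^n)\times\R$ with $g=\omega(y)^2|dx|^2+dy^2$, where $\omega$ is smooth and even, $\omega=1$ on $[-1,1]$, and $\omega'>0$ on $(1,\infty)$. Let $\varphi=\varphi(x_1)\ge0$ be smooth and positive exactly for $0<x_1<\frac12$. The Euclidean mean curvature $H_\varphi=-(\varphi'/\sqrt{1+\varphi'^2})'$ of its graph has integral zero and vanishes where $\varphi=0$. Take $\varphi$ so small that $\varphi\le\frac12$ and $|H_\varphi|\le\frac12$. Put
\[
\kappa=y^2-\varphi^2-H_\varphi,\qquad K=\frac\kappa n\,g,\qquad\Omega=\{|y|<2\},\qquad Z_0=\{|y|\le\varphi\}.
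\]
Then $P=\kappa$ on every hypersurface of $M$, and $\kappa>0$ for $|y|\ge1$. The boundaries of the slabs $\{|y|<t\}$, $t>1$, are strictly mean convex and outer untrapped. So $\ov\Omega_\out\subset\Omega$, and the hypotheses of Theorem \ref{main} and of \cite{BM} hold. To have $\Omega_\out\ne\emptyset$, one may lower $\kappa$ in a small ball in the interior of $Z_0$ until a sphere there has $H+P<0$. This affects nothing below.

\begin{Lemma}
For these data, let $\hat u_{\e_k}$, $\e_k\downarrow0$, be any solutions as in Theorem \ref{main}(i). Suppose that $u_{\e_k}$ has a finite pointwise limit on a set $\Omega_1\subset\Omega_0$ and that $E=\Omega\setminus\Omega_1$ has finite perimeter. Then \eqref{weak} fails for some smooth vector field $X$ on $M$.
\end{Lemma}

\begin{proof}
We first show that $Z_0\subset E$. Let $s=|y|-\varphi$. Where $0<s<\frac12$ we have $\theta_s=y^2-\varphi^2\le2s$ and $1\le|\nabla s|\le C$. Hence there are functions $0\le q\in C_c^\infty(0,\frac12)$ with $q(s)|\nabla s|\theta_s\le\frac12$ and with $\int q$ as large as we like. The function $f=\e^{-1}\int_s^\infty q$ is smooth on $\ov\Omega$ and zero on $\partial\Omega$. By \eqref{formula},
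\[
\e\,Qf\le\frac12+C\frac{\e^2|q'|}{\e^2+q^2}+C\e .
\]
Since $q'^2\le2q\sup|q''|$, the middle term is $O(\sqrt\e)$. For small $\e$, therefore, $f$ is a subsolution, and $u_\e\ge\int q$ on $Z_0\cap\Omega_0$. It follows that $Z_0\cap\Omega_1=\emptyset$.

Suppose now that \eqref{weak} holds for all $X$. Take $X=\chi(y)\partial_y$, where $\chi$ is odd, nondecreasing and equal to $1$ for $y\ge\sigma$. The bilinear form $\nabla X$ is nonnegative, so \eqref{weak} and the divergence theorem give
\[
0\ge\int_E\dvg(\kappa X)\ge-2\int\chi(\varphi)H_\varphi\,dx+\int_{E\setminus Z_0}\kappa\chi'+\int_{E\setminus Z_0}2y\chi .
\]
Let $\sigma\downarrow0$. The first integral on the right tends to $\int H_\varphi\,dx=0$. The second tends to zero, because $\int\chi'\,dy=2$ and the supremum of $|\kappa|$ over $\{\varphi<|y|\le\sigma\}$ tends to zero. Hence $\int_{E\setminus Z_0}|y|=0$, so $E=Z_0$ up to a null set.

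Thus $\partial^*E$ consists of the two sheets $y=\pm\varphi(x_1)$, $0<x_1<\frac12$. Both are MOTS, and both have outer conormal $\partial_{x_1}$ along $x_1=\frac12$. For $X=\sin^2(\pi x_1)\,\partial_{x_1}$, the left-hand side of \eqref{weak} is therefore $2$, a contradiction.
\end{proof}

In particular, the limit of the weak flow in this example is not $\Sigma_\out$. The convergence to the outermost MOTS that is expected in \cite{BM} thus requires an additional hypothesis.

\end{document}
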